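\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\To}{\longrightarrow}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title{Small multiple gaps, Martin's axiom and the space $\ell_\infty/c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\mathcal P(\omega)/fin$ has no $(k+1)$-gap of $\kappa$-generated ideals if and only if Martin's axiom holds for $\sigma$-$k$-linked posets and $\kappa$ dense sets. For $k=2$ this is also equivalent to the $(2,\kappa^+)$-injectivity of $\ell_\infty/c_0$. Consistently with arbitrarily large continuum, every operator from a space of density less than $\mathfrak c$ into $\ell_\infty/c_0$ extends to every superspace with at most twice its norm. Both the constant and the range of densities are optimal.
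\end{abstract}

\maketitle

\section{Introduction}

Hausdorff's gap shows that two orthogonal ideals of $\mathcal P(\omega)/fin$ with only $\aleph_1$ generators need not be separated. Avil\'es and Todorcevic \cite{AT} introduced gaps formed by any finite number of ideals, and discovered that this phenomenon is confined to dimension two: Martin's axiom for $\sigma$-$k$-linked posets and $\kappa$ dense sets rules out all $(k+1)$-gaps of $\kappa$-generated ideals. The descriptive side of their theory has since been worked out in great detail (see \cite{AT2}). Here we return to the combinatorial side and prove the converse of their theorem. Thus the least size of a $(k+1)$-gap is exactly the least cardinal at which that form of Martin's axiom fails. The model for such a statement is Bell's theorem \cite{Bell}, which identifies Martin's axiom for $\sigma$-centered posets with the existence of pseudointersections. Other characterizations of Martin's axiom are given by Ramsey properties of posets \cite{TV,Peng}. The closest to ours is due to Peng \cite{Peng}, who obtains MA$_{\aleph_1}(\sigma$-$k$-linked$)$ from the assumption that all $\sigma$-$k$-linked posets have property K$_{k+1}$. Ours refers only to ideals on $\omega$ and holds for every $\kappa$.

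Multiple gaps were invented to explain Amir's theorem \cite{Amir} that $\ell_\infty/c_0$ is not injective. It was left open in \cite[Section 8]{AT} whether this space is uncomplemented in a superspace with quotient of density $\aleph_1$. More generally, Problem 12 of \cite[Section 6.4.3]{book} asks whether its injectivity properties must already fail at density $\aleph_1$. The isometric ones do \cite{ACCGM}. In the other direction, Koszmider and Rojek \cite{KR} showed that, consistently, operators from $c_0(\kappa)$ into $\ell_\infty/c_0$ extend to all superspaces when $\kappa<\mathfrak c$. We show that the same is consistent for all Banach spaces of density less than $\mathfrak c$, with the best possible constant $2$. We also prove in ZFC that, within spaces of a given density, triple gaps are the only obstruction to extension with this constant. The question of \cite{AT} turns out to be independent of ZFC $+\ \neg$CH.

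\section{Notation}

Throughout, $\kappa$ is an infinite cardinal, $k\geq2$ is an integer, and $n=\{0,\dots,n-1\}$. \emph{Almost all} means all but finitely many. We write $\mathfrak b$ for the bounding number and $\mathfrak p$ for the pseudointersection number.

Ideals on a countable set $\Omega$ contain the finite sets. An ideal is $\kappa$-generated if it is generated by these and at most $\kappa$ further sets. Two ideals are orthogonal if each member of one has finite intersection with each member of the other. We put $\Omega^*=\beta\Omega\setminus\Omega$, write $a^*$ for the clopen set given by $a\subset\Omega$, and let $U(I)=\bigcup_{a\in I}a^*$. An open set is $\kappa$-generated if it is a union of at most $\kappa$ clopen sets.

A subset of a poset is $k$-linked if any $k$ of its elements have a common lower bound. A poset is $\sigma$-$k$-linked if it is a countable union of such sets. It has property K$_k$ if every uncountable subset contains an uncountable $k$-linked one. MA$_\kappa(\sigma$-$k$-linked$)$ says that in a $\sigma$-$k$-linked poset some filter meets any $\kappa$ given dense sets. For $k=2$ we omit $k$.

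Banach spaces are real, $\dens$ denotes density character, and we identify $\ell_\infty/c_0$ with $C(\omega^*)$. The rational vector space with basis $\{e_\gamma:\gamma\in\Gamma\}$ is denoted by $\Q^{(\Gamma)}$.

\section{Basic Notions and Preliminaries}

\begin{defn}[\cite{AT}]
Mutually orthogonal ideals $\{I_i:i\in n\}$ form an \emph{$n$-gap} if $\bigcap_{i\in n}\overline{U(I_i)}\neq\emptyset$.
\end{defn}

For any ideals $\{I_i:i\in n\}$ on $\Omega$, orthogonal or not, compactness shows that this intersection is empty if and only if there is a \emph{separating function}. By this we mean a map $e:\Omega\To n$ such that $e^{-1}(i)\cap a$ is finite whenever $a\in I_i$. Our starting point is \cite[Corollary 21]{AT}:

\begin{thm}\label{old}
MA$_\kappa(\sigma$-$k$-linked$)$ implies that for $n>k$ there is no $n$-gap of $\kappa$-generated ideals.
\end{thm}

The way back from gaps to posets goes through the following principle.

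\begin{defn}
P$_k(\kappa)$ is the following statement. Let $F_n$, $n\in\omega$, be finite sets and let $\mathcal C\subset\prod_n\mathcal P(F_n)$ have size at most $\kappa$. Suppose that any finitely many $C_1,\dots,C_l\in\mathcal C$ satisfy $C_1(n)\cap\dots\cap C_l(n)\ne\emptyset$ for almost all $n$. Then there are $S_n\subset F_n$ with $|S_n|\leq k$ such that each $C\in\mathcal C$ satisfies $S_n\cap C(n)\neq\emptyset$ for almost all $n$.
\end{defn}

As in \cite{ACCGM}, a Banach space $Z$ is \emph{$(\lambda,\mu)$-injective} if every operator $T:Y\To Z$ extends to $X\supset Y$ with norm at most $\lambda\|T\|$, provided $\dens X<\mu$. It is \emph{universally $(\lambda,\mu)$-injective} if it suffices that $\dens Y<\mu$. We omit $\lambda$ when no bound is prescribed.

\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item MA$_\kappa(\sigma$-$k$-linked$)$.
\item There is no $(k+1)$-gap of $\kappa$-generated ideals in $\mathcal P(\omega)/fin$.
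\item P$_k(\kappa)$.
\end{enumerate}
When $k=2$, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\ell_\infty/c_0$ is $(2,\kappa^+)$-injective.
\item $\ell_\infty/c_0$ is $(\lambda,\kappa^+)$-injective for some $\lambda<7/3$.
\end{enumerate}
\end{thm}

In Section \ref{converse} we prove that (1), (2) and (3) are equivalent. In Section \ref{operators} we prove $1\Rightarrow4$. We deduce that under MA$_\kappa(\sigma$-linked$)$ the space $\ell_\infty/c_0$ is complemented, by a projection of norm at most $4$, whenever the quotient has density at most $\kappa$.

In Section \ref{universal} we remove the restriction on the superspace by forcing. The same construction realizes each number $3-2/k$ as the exact extension constant, so the threshold $7/3$ in (5) is sharp.

Section \ref{lower} contains lower bounds in ZFC. They give $5\Rightarrow2$ and show that the constants $2$ and $4$ cannot be lowered for uncountable $\kappa$. They also show that $\ell_\infty/c_0$ is never $\mathfrak b^+$-injective.

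We do not know whether the universal extension property of Section \ref{universal} follows from Martin's axiom. Nor do we have a combinatorial equivalent of $\kappa^+$-injectivity when no constant is prescribed.

\section{Martin's axiom from the absence of small gaps}\label{converse}

\subsection{Gaps with $\mathfrak b$ generators}

We begin with a small relative of the countably separated jigsaws of \cite[Section 5]{AT}. Its full strength is needed only in Section \ref{lower}.

\begin{lem}\label{blemma}
Let $n\geq1$. There are a countable set $\Omega$ and, for each nonempty interval $J\subset n$, a $\mathfrak b$-generated ideal $I_J$ on $\Omega$ and a nonempty set $D_J\subset\Omega^*$ such that:
\begin{enumerate}
\item $I_J$ and $I_{J'}$ are orthogonal if $J\cap J'=\emptyset$;
\item $D_J\subset\overline{D_{J'}\cap U(I_{J'})}$ if $J'\subset J$.
\end{enumerate}
In particular, $\{I_{\{i\}}:i\in n\}$ is an $n$-gap.
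\end{lem}

Proof: Fix an unbounded family $\mathcal F$ of $\mathfrak b$ strictly increasing functions. By monotonicity, $\mathcal F$ remains unbounded on every infinite subset of $\omega$. Let $\Omega$ be the set of strictly increasing $x\in\omega^n$. For $J=[u,v)$, let $I_J$ be generated by the sets
$$a_J(y,f)=\{x\in\Omega: x|u=y,\ x_{n-1}\leq f(x_{v-1})\},\qquad y\in\omega^u,\ f\in\mathcal F.$$
If $J'$ lies to the right of $J$, then a generator of $I_{J'}$ fixes $x_{v-1}$. This gives (1).

Call $A\subset\Omega$ \emph{$J$-large} if there are $y$, $f$ and an infinite $H\subset\omega$ such that every strictly increasing $z:J\To H$ extends to an element of $A\cap a_J(y,f)$. By Ramsey's theorem, the sets which are not $J$-large form an ideal. Let $D_J$ consist of the ultrafilters all of whose members are $J$-large. Every $J$-large set belongs to an element of $D_J$, and $\Omega$ is $J$-large for $J=n$. So it suffices to show that if $A$ is $J$-large and $J'=[u',v')\subset J$, then $A\cap a$ is $J'$-large for some $a\in I_{J'}$.

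Take $y,f,H$ for $A$. Let $y'$ be $y$ followed by the first $u'-u$ elements of $H$, and remove these from $H$. Each strictly increasing $z:J'\To H$ extends to some $x^z\in A$ with $x^z|u'=y'$. For $h\in H$, let $g(h)$ bound $x^z_{n-1}$ for the finitely many $z$ with last value $h$. Choose $f'\in\mathcal F$ such that $H'=\{h\in H:g(h)\leq f'(h)\}$ is infinite. Then $H'$ witnesses that $A\cap a_{J'}(y',f')$ is $J'$-large.$\qed$\\

\subsection{The piercing principle}

In this subsection and the next, (2) refers to that condition of Theorem \ref{main}. By Lemma \ref{blemma}, it implies $\kappa<\mathfrak b$. We next derive the bounded form of Bartoszy\'nski's localization property \cite{Bar}, using a variant of the gap on the $n$-ary tree from \cite[Section 4]{AT}.

\begin{lem}\label{slalom}
Assume (2). Let the sets $F_n$ be finite, let $X\subset\prod_nF_n$ have size at most $\kappa$, and let $w:\omega\To\omega$ tend to infinity. There are $S_n\subset F_n$ with $|S_n|\leq w(n)$ such that each $x\in X$ satisfies $x(n)\in S_n$ for almost all $n$.
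\end{lem}

Proof: Choose $n_0<n_1<\cdots$ with $w(n)\geq rk^{r+1}$ for $n\geq n_r$, and put $B_r=\prod_{n_r\leq n<n_{r+1}}F_n$. Each $x\in X$ gives a branch $\hat x$ of the tree $\bigcup_r\prod_{j<r}B_j$. Let $\Omega$ consist of the tuples $(t,t_0,\dots,t_k)$, where $t$ is a node and $t_0,\dots,t_k$ are distinct immediate successors of $t$. Let $I_i$ be generated by the sets
$$\{(t,t_0,\dots,t_k)\in\Omega:t_i\subset\hat x\},\qquad x\in X.$$
A tuple lying in generators of two different ideals has as $t$ the splitting node of the two branches. So the ideals are mutually orthogonal, and by (2) they have a separating function $e$.

Whenever $e(t,t_0,\dots,t_k)=i$, call $t_i$ \emph{rejected}. Each node has at most $k$ immediate successors which are not rejected, and each $\hat x$ passes through only finitely many rejected nodes. Enumerate all nodes as $s_0,s_1,\dots$. Let $R_r$ be the set of nodes of length $r+1$ which can be reached from some $s_j$, $j<r$, by going upwards without entering a rejected node. Then $|R_r|\leq rk^{r+1}$, and $\hat x|(r+1)\in R_r$ for almost all $r$. For $n_r\leq n<n_{r+1}$, let $S_n$ be the set of values at $n$ of the members of $R_r$. Put $S_n=\emptyset$ for $n<n_0$.$\qed$\\

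\begin{lem}\label{local}
Assume (2). Let $\{U_i:i\in l\}$ be $\kappa$-generated open subsets of $\Omega^*$, and let $p\in\bigcap_{i\in l}\overline{U_i}$. Then $l$ is the union of at most $k$ nonempty sets $B$ such that $p\in\overline{\bigcap_{i\in B}U_i}$.
\end{lem}

Proof: Write $U_B=\bigcap_{i\in B}U_i$. The maximal sets $B$ with $p\in\overline{U_B}$ cover $l$. Take a clopen $W\ni p$ which misses every $U_B$ with $p\notin\overline{U_B}$. For maximal $B$, the open sets $W\cap U_B$ are $\kappa$-generated and pairwise disjoint, and $p$ is in all their closures. By (2) there are at most $k$ of them.$\qed$\\

\begin{prop}\label{piercing}
Condition (2) is equivalent to P$_k(\kappa)$.
\end{prop}

Proof: Assume P$_k(\kappa)$, and let $\{I_i:i\in k+1\}$ be mutually orthogonal $\kappa$-generated ideals on $\omega$. For each generator $a$ of $I_i$, put $C(n)=\{i\}$ if $n\in a$ and $C(n)=F_n=k+1$ otherwise. The principle applies to these sequences, and any $e$ with $e(n)\in (k+1)\setminus S_n$ is a separating function.

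Now assume (2), and let $F_n$ and $\mathcal C$ be given. Say that a family of sets is \emph{pierced} if some set of at most $k$ points meets all its members.\\

\emph{Claim}: For each $l\geq1$ there are $\mathcal A^l_n\subset\mathcal P(F_n)$ such that every subfamily of $\mathcal A^l_n$ of size at most $l$ is pierced, and each $C\in\mathcal C$ satisfies $C(n)\in\mathcal A^l_n$ for almost all $n$.

Proof of the claim: Let $\Omega$ consist of the tuples $(n,D_0,\dots,D_{l-1})$ where the $D_i$ are subsets of $F_n$ forming a family which is not pierced. Let $I_i$ be generated by the sets $\{(n,\bar D)\in\Omega:D_i=C(n)\}$, $C\in\mathcal C$. For nonempty $B\subset l$, put
$$N_B=\Big\{(n,\bar D)\in\Omega:\bigcap_{i\in B}D_i\neq\emptyset\Big\}.$$
There are finitely many tuples for each $n$, so the hypothesis on $\mathcal C$ gives $\bigcap_{i\in B}U(I_i)\subset N_B^*$. If at most $k$ sets $B$ cover $l$, then the corresponding sets $N_B$ have empty intersection, by the definition of $\Omega$. Hence $\bigcap_{i\in l}\overline{U(I_i)}=\emptyset$ by Lemma \ref{local}. Take a separating function $e$. Obtain $\mathcal A^l_n$ from $\mathcal P(F_n)$ by deleting $D_i$ whenever $e(n,D_0,\dots,D_{l-1})=i$. This proves the claim.\\

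Choose $h_C(l)$ so that $C(n)\in\mathcal A_n^l$ for $n\geq h_C(l)$. Since $\kappa<\mathfrak b$, some strictly increasing $h$ eventually dominates every $h_C$. Let $w(n)$ be the largest $l\geq1$ with $h(l)\leq n$, or $1$ if there is none. Then $w(n)\to\infty$, and each $C$ satisfies $C(n)\in\mathcal A^{w(n)}_n$ for almost all $n$. By Lemma \ref{slalom} there are $\mathcal S_n\subset\mathcal P(F_n)$ of size at most $w(n)$ such that each $C$ satisfies $C(n)\in\mathcal S_n$ for almost all $n$. The family $\mathcal S_n\cap\mathcal A_n^{w(n)}$ is pierced by some $S_n$, and these sets are as required.$\qed$\\

\subsection{From piercing to filters}

\begin{lem}\label{plemma}
Condition (2) implies $\kappa<\mathfrak p$.
\end{lem}

Proof: Let $\mathcal F$ be a nonempty family of at most $\kappa$ infinite subsets of $\omega$, closed under finite intersections. Since $\kappa<\mathfrak b$, there is $h$ such that each $A\in\mathcal F$ meets $[n,h(n))$ for almost all $n$. Apply P$_k(\kappa)$ to the sequences $(A\cap[n,h(n)))_n$. We obtain an infinite $M\subset\omega$ and functions $u_0,\dots,u_{l-1}$ on $M$, with $u_i(n)\geq n$, such that each $A\in\mathcal F$ contains one of the $u_i(n)$ for almost all $n\in M$.

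Choose such data with $l$ minimal. If $\{n\in M:u_0(n)\notin A_0\}$ were infinite for some $A_0\in\mathcal F$, the other $l-1$ functions would work on that set, as one sees by considering $A\cap A_0$. So the range of $u_0$ is an infinite pseudointersection of $\mathcal F$.$\qed$\\

\begin{prop}\label{centered}
Assume (2). Then every $\sigma$-$k$-linked Boolean algebra $\mathcal B$ of size at most $\kappa$ is $\sigma$-centered.
\end{prop}

Proof: Write $\mathcal B\setminus\{0\}=\bigcup_{j\in\omega}L_j$, with each $L_j$ upwards closed and $k$-linked. Put $A_z=\{j:z\in L_j\}$. If $L_j$ contains an atom of a finite subalgebra $\mathcal E$, then $L_j\cap\mathcal E$ consists of the elements of $\mathcal E$ above that atom, because $k\geq2$.

A \emph{record} is a triple $(m,J,\mathcal A)$, where $m\in\omega$, $J\subset\omega$ is finite and $\mathcal A\subset\mathcal P(m\cup J)$. We require that whenever $k$ members of $\mathcal A$, not necessarily distinct, have a common element below $m$, they have one in $J$. The record \emph{fits} a finite subalgebra $\mathcal E$ if:
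\begin{itemize}
\item[(a)] $L_j$ contains an atom of $\mathcal E$ for every $j\in J$;
\item[(b)] $A_z\cap J\neq\emptyset$ for every nonzero $z\in\mathcal E$;
\item[(c)] $A_z\cap(m\cup J)\in\mathcal A$ for every $z\in\mathcal E$.
\end{itemize}
It then fits all subalgebras of $\mathcal E$.\\

\emph{Claim 1}: There are records $(m_r,J_r,\mathcal A_r)$, $r\in\omega$, with $J_r\subset m_{r+1}$, such that each finite subalgebra is fitted by almost all of them.

Proof of the claim: Given $\mathcal E$ and $m$, let $J$ consist of one element of $A_z$ for each atom $z$ of $\mathcal E$, and let $\mathcal A=\{A_z\cap(m\cup J):z\in\mathcal E\}$. If $A_{z_1},\dots,A_{z_k}$ have a common element, then $z_1\wedge\dots\wedge z_k$ is nonzero and so lies above an atom. Thus we have a record, and it fits $\mathcal E$. There are countably many records, and $\kappa<\mathfrak p$. So the sets of records which fit $\mathcal E$ and have first coordinate at least $m$ have an infinite pseudointersection. A suitable subsequence of it proves the claim.\\

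\emph{Claim 2}: For almost all $r$ there are maps $\rho_r:J_r\To J_{r+1}$ such that each $z\in\mathcal B$ satisfies $\rho_r(J_r\cap A_z)\subset A_z$ for almost all $r$.

Proof of the claim: Let $F_r$ be the set of functions $x:J_r\To\mathcal A_{r+1}$ with $j\in x(j)$ for all $j$. For a finite subalgebra $\mathcal E$, put
$$C_{\mathcal E}(r)=\{x\in F_r: x(j)\subset A_z\text{ whenever }j\in J_r\text{ and }z\in\mathcal E\cap L_j\}.$$
These sets decrease as $\mathcal E$ grows. If the records $r$ and $r+1$ fit $\mathcal E$, then $C_{\mathcal E}(r)$ contains the function $j\mapsto A_{z_j}\cap(m_{r+1}\cup J_{r+1})$, where $z_j$ is the atom of $\mathcal E$ in $L_j$. So P$_k(\kappa)$ gives sets $S_r\subset F_r$ of size at most $k$ meeting each $C_{\mathcal E}(r)$ for almost all $r$.

Suppose $S_r\neq\emptyset$ and $j\in J_r$. The sets $x(j)$, $x\in S_r$, belong to $\mathcal A_{r+1}$ and have the common element $j<m_{r+1}$. Hence they have a common element $\rho_r(j)\in J_{r+1}$. If $z\in\mathcal E$ and $S_r$ meets $C_{\mathcal E}(r)$, then $j\in A_z$ implies $\rho_r(j)\in A_z$. This proves the claim.\\

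A \emph{thread} is a sequence $(j_r)_{r\geq r_0}$ with $j_r\in J_r$ and $j_{r+1}=\rho_r(j_r)$. There are countably many threads. For each of them, the set $\{z: z\in L_{j_r}\text{ for almost all }r\}$ is centered, by (a). By (b) and Claim 2, these sets cover $\mathcal B\setminus\{0\}$.$\qed$\\

We can now prove $2\Rightarrow1$ in Theorem \ref{main}; the reduction is the one used in \cite{TV}. Given a $\sigma$-$k$-linked poset and $\kappa$ dense sets, pass to an elementary suborder $\PP$ of size at most $\kappa$ in which those sets remain dense. The subalgebra generated by $\PP$ in its completion is $\sigma$-$k$-linked. By Proposition \ref{centered} it is $\sigma$-centered, and hence so is $\PP$. Bell's theorem \cite{Bell} says that $\kappa<\mathfrak p$ implies MA$_\kappa(\sigma$-centered$)$, so Lemma \ref{plemma} provides the filter. With Theorem \ref{old} and Proposition \ref{piercing}, this shows that (1), (2) and (3) are equivalent.

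\section{Triple gaps and extension of operators}\label{operators}

We build an operator into $\ell_\infty/c_0$ coordinate by coordinate, from finite approximations carrying promises. Posets of this general kind were used for particular spaces in \cite{MP,KR}. The point here is Lemma \ref{amalgam}, which needs no assumption on the spaces. In this section and the next, $\lambda=3-2/k$.

\subsection{Blocks}

A \emph{polytope} in a rational vector space is the absolutely convex hull, with rational coefficients, of a finite set. We write $K\vee L$ for the hull of $K\cup L$. Linear images of polytopes, and their intersections with subspaces, are polytopes. Functionals take rational values, and bounds refer to absolute values. We use the Hahn--Banach theorem in the following form. If a functional on a subspace $E'$ is bounded by a rational $\theta>0$ on $K\cap E'$, then it extends to the whole space with bound $\theta$ on the polytope $K$. The usual proof applies, since the admissible interval at each step is given by finitely many rational inequalities.

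A \emph{problem} consists of a rational space $E=F\oplus\Q^{(\Gamma)}$, a seminorm $N$ on $E$, and functionals $\phi_n$ on $F$ with $\limsup_n|\phi_n(v)|\leq N(v)$ for $v\in F$. A \emph{solution} is a sequence of extensions $\psi_n$ to $E$ with $\limsup_n|\psi_n(v)|\leq\lambda N(v)$ for $v\in E$. Let $\pi:E\To\Q^{(\Gamma)}$ be the projection, and put $E[s]=F\oplus\Q^{(s)}$. A polytope is \emph{small} if $N<1$ on it. If $K\cap F$ is small, then almost all $\phi_n$ are bounded by $1$ on $K\cap F$.

\begin{defn}
A \emph{block} is a tuple $c=(s_c,K_c,m_c,g_c)$, where $s_c\subset\Gamma$ is finite, $K_c\subset E[s_c]$ is a polytope, $m_c\in\omega$ and $g_c:s_c\times m_c\To\Q$. For $n<m_c$, let $\psi^c_n$ be the extension of $\phi_n$ to $E[s_c]$ with $\psi_n^c(e_\gamma)=g_c(\gamma,n)$. We put $d\leq c$ if each of the four components of $d$ contains that of $c$, and
$$|\psi^d_n|\leq\lambda\text{ on }K_c\quad\text{for }m_c\leq n<m_d.$$
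The block $c$ is \emph{sound} if $|\phi_n|\leq1$ on $K_c\cap F$ for all $n\geq m_c$. It is \emph{good} if it is sound and $K_c$ is small.
\end{defn}

The trivial block $(\emptyset,\{0\},0,\emptyset)$ is good. Suppose that $\mathcal G$ is a directed family of blocks such that
\begin{itemize}
\item[$(\star)$] if $N(v)<1$ and $l\in\omega$, then some $c\in\mathcal G$ has $v\in K_c$ and $m_c\geq l$.
\end{itemize}
Then the functionals $\psi^c_n$, $c\in\mathcal G$, fit together into a solution.

\begin{lem}\label{extend}
Let $c$ be sound, let $s\supset s_c$ be finite, and let $K$ be a polytope with $K_c\subset K\subset E[s]$ and $K\cap F$ small. For every large enough $m$ there is a sound block $(s,K,m,g)\leq c$.
\end{lem}

Proof: For $m_c\leq n<m$, extend $\phi_n$ with bound $1$ on $K_c$. For $n<m_c$, extend $\psi_n^c$ arbitrarily. The block is sound when $m$ is large.$\qed$\\

For $r\subset s_c$, put $L(c,r)=\pi(K_c\cap E[r])=\pi(K_c)\cap\Q^{(r)}$. A polytope $A\subset E[r]$ is an \emph{anchor} of $c$ at $r$ if $\pi(A)=L(c,r)$ and $|\phi_n|\leq1$ on $(K_c\vee A)\cap F$ for all $n\geq m_c$.

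\begin{lem}\label{amalgam}
Let $c_i=(s_i,K_i,m,g_i)$, $i\in k$, be blocks with $s_i\cap s_j=r$ for $i\neq j$. Suppose that the $g_i$ agree on $r\times m$ and that the blocks have a common anchor $A$ at $r$. Then for every $m'\geq m$ there is a block $(\bigcup_is_i,\bigvee_iK_i,m',g)$ below all the $c_i$.
\end{lem}

Proof: For $n<m$ use $\bigcup_i g_i$. Fix $n\geq m$. Extend $\phi_n$ to a functional $\chi_i$ on $E$ bounded by $1$ on $K_i\vee A$, and put $\chi=\frac1k\sum_j\chi_j$. The functional
$$\chi-\chi_i=\frac1k\sum_{j\neq i}(\chi_j-\chi_i)$$
is bounded by $2-2/k$ on $A$. It vanishes on $F$, so it factors through $\pi$. Since $\pi(A)=\pi(K_i\cap E[r])$, it has the same bound on $K_i\cap E[r]$. Hence $|\chi|\leq\lambda$ on $K_i\cap E[r]$. Extend $\chi|E[r]$ to each $E[s_i]$ with bound $\lambda$ on $K_i$. As the sets $s_i\setminus r$ are disjoint, these extensions together define $g(\cdot,n)$.$\qed$\\

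\subsection{The extension theorem}

\begin{thm}[MA$_\kappa(\sigma$-linked$)$]\label{injective}
The space $\ell_\infty/c_0$ is $(2,\kappa^+)$-injective.
\end{thm}

Proof: Take $k=2$, so that $\lambda=2$. Let $Y\subset X$ with $\dens X\leq\kappa$, and let $T:Y\To\ell_\infty/c_0$ have norm at most $1$. Since $\kappa<\mathfrak c$, we can fix $\Gamma\subset2^\omega$ of size $\kappa$. Let $F=\Q^{(\kappa)}$. Choose a rational linear map $j:E\To X$ with dense range which takes $F$ onto a dense subset of $Y$, and put $N(v)=\|jv\|$. For $\xi<\kappa$, let $(\phi_n(e_\xi))_n$ be a rational sequence representing $Tje_\xi$. This defines a problem. A solution induces the operator $jv\mapsto[(\psi_n(v))_n]$, which extends by continuity to an extension of $T$ of norm at most $2$.

Let $\PP$ be the poset of good blocks. By Lemma \ref{extend}, condition $(\star)$ amounts to meeting $\kappa$ dense subsets of $\PP$. It remains to see that $\PP$ is $\sigma$-linked.

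For every $L$ which is the image under $\pi$ of a small polytope, fix a small polytope $A_L$ with $\pi(A_L)=L$. Call $c\in\PP$ \emph{prepared} if $A_{L(c,r)}$ is an anchor of $c$ at $r$ for every $r\subset s_c$. Each $K_c\vee A_{L(c,r)}$ is small, so any condition becomes prepared if we increase $m_c$ by Lemma \ref{extend}. Thus the prepared conditions are dense.

For prepared $c$, choose $l$ such that $\gamma\mapsto\gamma|l$ is one-to-one on $s_c$. The \emph{type} of $c$ consists of $l$, $m_c$, and the copies of $s_c$, $g_c$ and $\pi(K_c)$ under this map. There are countably many types. Suppose that $c$ and $d$ have the same type, and let $r=s_c\cap s_d$. Then $g_c$ and $g_d$ agree on $r\times m_c$, and $L(c,r)=L(d,r)$. So $c$ and $d$ have a common anchor at $r$. The block given by Lemma \ref{amalgam} has a small polytope, and it is sound when $m'$ is large. Hence $c$ and $d$ are compatible.$\qed$\\

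\begin{cor}[MA$_\kappa(\sigma$-linked$)$]\label{projection}
If $X$ contains $Y=\ell_\infty/c_0$ and $\dens(X/Y)\leq\kappa$, then there is a projection of $X$ onto $Y$ of norm at most $4$.
\end{cor}

Proof: By closing off in $\omega$ steps, find a closed subspace $X_1$ of density at most $\kappa$ such that $X_1+Y$ is dense in $X$ and each $x\in X_1$ has the same distance to $Y\cap X_1$ as to $Y$. Extend the inclusion of $Y\cap X_1$ to $S:X_1\To Y$ with $\|S\|\leq2$. Put $P(x+y)=Sx+y$ for $x\in X_1$ and $y\in Y$. If $\|x+y\|<1$, pick $y_0\in Y\cap X_1$ with $\|x+y_0\|<1$. Then $\|P(x+y)\|\leq\|S(x+y_0)\|+\|y-y_0\|<4$.$\qed$\\

\section{Extension to arbitrary superspaces}\label{universal}

To deal with all superspaces we must extend operators to $\ell_\infty(\kappa)$, which acquires new elements as we force. As in the generic embeddings of Laver \cite{Laver} and of Baumgartner, Frankiewicz and Zbierski \cite{BFZ}, we add the values one at a time and prove the chain condition for the construction as a whole.

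\begin{thm}\label{forcing}
Let $\mu$ be an uncountable cardinal with $\mu^{<\mu}=\mu$. There is a poset with property K$_k$ which forces that $\mathfrak c=\mu$ and that $\ell_\infty/c_0$ is universally $(3-2/k,\mathfrak c)$-injective.
\end{thm}

Proof: Put $E=\Q^{(\mu)}$ and $E_\beta=\Q^{(\beta)}$. Let $W$ be the union of the spaces $\ell_\infty(\gamma)$, $\gamma<\mu$, inside $\ell_\infty(\mu)$. We define by recursion posets $\PP_\alpha$, $\alpha\leq\mu$. For $\tau<\mu$, a bookkeeping device specified at the end supplies $\PP_\tau$-names for:
\begin{itemize}
\item an element $w_\tau\in W$;
\item a rational linear map $j^\tau:E_\tau\To W$, and functionals $\phi_n^\tau$ on $E_\tau$ with $\limsup_n|\phi^\tau_n(v)|\leq\|j^\tau v\|$ for all $v\in E_\tau$.
\end{itemize}
The \emph{$\tau$-th problem} has $F=E_\tau$, $\Gamma=[\tau,\mu)$ and $N(v)=\|j^\tau v\|$, where we set $j^\tau e_\gamma=w_\gamma$ for $\gamma\geq\tau$. Its blocks, the \emph{$\tau$-blocks}, belong to the ground model. Their order, soundness and anchors are determined in the extension by $\PP_\tau$. For $\beta\geq\tau$, smallness of polytopes in $E_{\beta+1}$ is determined in the extension by $\PP_\beta$.

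For a $\tau$-block $c$ and $\beta\geq\tau$, let $c|\beta$ be $(s_c\cap\beta,K_c\cap E_\beta,m_c,g)$, where $g$ is the restriction of $g_c$. Restriction preserves the order, $c\leq c|\beta$, and $c$ is sound if and only if $c|\beta$ is. If $d\leq c|\beta$ and $s_d\subset\beta$, there is a block
$$c\wedge d=(s_c\cup s_d,K_c\vee K_d,m_d,g)\leq c\quad\text{with}\quad(c\wedge d)|\beta=d.$$
Indeed, for $m_c\leq n<m_d$ we extend $\psi_n^d$ with bound $\lambda$ on $K_c$. Note that $(K_c\vee K_d)\cap E_\gamma=(K_c\cap E_\gamma)\vee K_d$ for $\gamma\geq\beta$.

A \emph{precondition of length $\alpha$} is a function $p$ with finite domain contained in $\alpha$, such that each $p(\tau)$ is a $\PP_\tau$-name for a $\tau$-block $c$ with $s_c\subset\alpha$. Names forced to be equal are identified. The precondition $p|\beta$ has domain $\dom p\cap\beta$ and values $p(\tau)|\beta$. We put $p\in\PP_\alpha$ if, for all $\beta<\alpha$, we have $p|\beta\in\PP_\beta$ and
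$$p|\beta\Vdash\text{``$p(\tau)|(\beta+1)$ is good''}\quad\text{for all }\tau\in\dom p\cap(\beta+1).$$
We put $q\leq p$ if $\dom q\supset\dom p$ and $q|\tau\Vdash q(\tau)\leq p(\tau)$ for all $\tau\in\dom p$. Restriction preserves this relation, which is therefore transitive, and $p\leq p|\beta$.\\

\emph{Claim 1}: Let $\beta<\alpha$ and $p\in\PP_\alpha$. If $q\in\PP_\beta$ and $q\leq p|\beta$, there is $p\wedge q\leq p$ in $\PP_\alpha$ whose restriction to $\beta$ is $q$ and which agrees with $p$ at the coordinates $\tau\geq\beta$. Moreover, $\PP_\beta$ is a complete suborder of $\PP_\alpha$, and $p$ forces that all its blocks are good.

Proof of the claim: We use induction on $\alpha$. The last assertion for $\beta$ gives $\PP_\beta\subset\PP_\alpha$. For $\tau\in\dom p\cap\beta$, let $u(\tau)$ name $p(\tau)\wedge q(\tau)$ if $q(\tau)\leq p(\tau)|\beta$, and $q(\tau)$ otherwise. At the remaining coordinates of $p$ and $q$, copy their values. Then $u|\beta=q$.

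We check by induction on $\gamma\in[\beta,\alpha]$ that $u|\gamma\in\PP_\gamma$ and $u|\gamma\leq p|\gamma$. The order relation holds by construction. If both statements hold for $\gamma<\alpha$, then $u|\gamma$ is below $q$ and $p|\gamma$. So it forces that each $u(\tau)|(\gamma+1)$ is sound, and that its polytope is small or the hull of two small polytopes. This is what the definition requires, and we take $p\wedge q=u$.

It follows that $\PP_\beta$ is a complete suborder. Finally, every block equals its restriction to $\beta+1$ for some $\beta<\alpha$, so $p$ forces its blocks to be good. This proves the claim.\\

In particular, if $p$ forces a statement about the extension by $\PP_\beta$, then so does $p|\beta$.\\

\emph{Claim 2}: Let $q\in\PP_\alpha$, and let $u$ be a precondition of length $\alpha$ or $\alpha+1\leq\mu$ with $\dom u\supset\dom q$. Suppose that $q$ forces that all blocks of $u$ are good and that $u(\tau)\leq q(\tau)$ for $\tau\in\dom q$. Then $u$ is a condition and $u\leq q$.

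Proof of the claim: By induction on $\beta$, we show that $u|\beta\in\PP_\beta$ and $u|\beta\leq q|\beta$. For $\delta<\beta$, the statements which $u|\delta$ has to force concern the extension by $\PP_\delta$. They are forced by $q$, hence by $q|\delta$, hence by $u|\delta$.\\

We now prove by induction on $\alpha$ that $\PP_\alpha$ has property K$_k$. Let $\tau<\alpha$, and let $L\subset\Q^{([\tau,\alpha))}$ be a polytope. Choose $\beta\in[\tau,\alpha)$ with $L\subset E_{\beta+1}$. Fix a $\PP_\beta$-name $\dot A_{\tau,L}$ for a polytope which projects onto $L$ in the $\tau$-th problem, and which is small if there is such a small polytope. Since $\PP_\beta$ is ccc, the set $\mathcal A(\tau,L)$ of its possible values is countable.

Say that $p\in\PP_\alpha$ is \emph{prepared at $\tau$} if $p(\tau)$ is the canonical name of a block $c$, and for every $r\subset s_c$ there is $A\in\mathcal A(\tau,L(c,r))$ which $p|\tau$ forces to be an anchor of $c$ at $r$. Call $p$ \emph{prepared} if this holds at every $\tau\in\dom p$.\\

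\emph{Claim 3}: The prepared conditions are dense in $\PP_\alpha$.

Proof of the claim: Let $\tau\in\dom p$. We first make $p$ prepared at $\tau$ without changing the coordinates above $\tau$. Take $p^*\leq p$ deciding $p(\tau)=c$ and the values $A_r$ of $\dot A_{\tau,L(c,r)}$ for all $r\subset s_c$. It forces $K_c$ to be small, and hence each $A_r$ as well. So $p^*|\tau$ forces that $c$ is sound and that each $(K_c\vee A_r)\cap E_\tau$ is small. By Lemma \ref{extend}, there are $q\leq p^*|\tau$ in $\PP_\tau$ and $d=(s_c,K_c,m,g)$ such that $q$ forces that $d\leq c$, that $d$ is sound, and that each $A_r$ is an anchor of $d$ at $r$. Replace the $\tau$-th coordinate of $p\wedge q$ by $d$. By Claim 2 the result is an extension of $p$, and it is prepared at $\tau$.

Do this first at the largest coordinate of $p$, then at the next largest coordinate of the new condition, and so on. Earlier preparations are preserved. The coordinates treated form a decreasing sequence of ordinals, so the process stops. This proves the claim.\\

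Consider uncountably many prepared conditions. After thinning out, their domains form a $\Delta$-system with root $D$. We may also assume that, for each $\tau\in D$, the sets $s_{p(\tau)}$ form a $\Delta$-system with root $r_\tau$, and that $m_{p(\tau)}$, the restriction of $g_{p(\tau)}$ to the root, $L(p(\tau),r_\tau)$ and the anchor $A_\tau$ at $r_\tau$ do not depend on $p$. Let $p_0,\dots,p_{k-1}$ be distinct conditions among these.\\

\emph{Claim 4}: The conditions $p_i$ have a common extension.

Proof of the claim: For $\tau\in D$ and $\tau\leq\beta\leq\alpha$, put
$$K^\tau_\beta=\bigvee_{i\in k}\big(K_{p_i(\tau)}\cap E_\beta\big).$$
For fixed $\tau$ there are only finitely many such polytopes. Work in the extension by $\PP_\tau$, and suppose that $A_\tau$ is a common anchor of the blocks $p_i(\tau)$. Choose $m'\geq m_{p_0(\tau)}$ such that, for every $\beta$ with $K_\beta^\tau\cap E_\tau$ small, all $\phi^\tau_n$ with $n\geq m'$ are bounded by $1$ on $K_\beta^\tau\cap E_\tau$. Let $(s,K,m',g)$ be given by Lemma \ref{amalgam}, and put
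$$d^\tau_\beta=\big(s\cap\beta,\ K^\tau_\beta,\ m',\ g|((s\cap\beta)\times m')\big).$$
Then $d^\tau_\beta\leq p_i(\tau)|\beta$ for all $i$, and $d^\tau_{\beta+1}\leq d^\tau_\beta$. Moreover, $d^\tau_\beta$ is good whenever $K^\tau_\beta$ is small. If $A_\tau$ is not a common anchor, let $d^\tau_\beta$ be trivial. This defines $\PP_\tau$-names. For $\tau\in\dom p_i\setminus D$, put $d^\tau_\beta=p_i(\tau)|\beta$.

Let $u_\beta$ be the precondition with domain $\beta\cap\bigcup_i\dom p_i$ and values $d^\tau_\beta$. We show by induction on $\beta\leq\alpha$ that $u_\beta$ is a condition below every $p_i|\beta$. The case $\beta=0$ is trivial. At a limit $\beta$, both $u_\beta$ and the $p_i|\beta$ coincide with those of an earlier stage.

Suppose the statement holds for some $\beta<\alpha$. Then $u_\beta$ forces that the blocks $p_i(\tau)|(\beta+1)$ are good for $\tau\leq\beta$, and that $A_\tau$ is a common anchor for $\tau\in D\cap(\beta+1)$. So it forces that every block of $u_{\beta+1}$ is good and extends the corresponding blocks of $u_\beta$ and of the $p_i|(\beta+1)$. By Claim 2, $u_{\beta+1}$ is a condition below $u_\beta$. Since $u_{\beta+1}|\tau\leq u_\beta|\tau$ for $\tau\leq\beta$, it is also below each $p_i|(\beta+1)$. Thus $u_\alpha$ proves the claim.\\

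So every $\PP_\alpha$ has property K$_k$ and a dense subset of size at most $\mu$. Every prepared condition of $\PP_\mu$ lies in some $\PP_\alpha$ with $\alpha<\mu$. As $\mu^{<\mu}=\mu$, the usual counting of names shows that $\PP_\mu$ forces $\mathfrak c\leq\mu$. It also lets us arrange the bookkeeping so that, in the final model:
\begin{itemize}
\item every element of $W$ is $w_\gamma$ for unboundedly many $\gamma$;
\item every pair $(j,(\phi_n)_n)$ as above, defined on $E_\kappa$ for some $\kappa<\mu$, occurs at some stage $\tau\geq\kappa$, extended by zero on the remaining basis vectors.
\end{itemize}

Let $G$ be generic for $\PP_\mu$. For each $\tau$, the blocks $p(\tau)$, $p\in G$, form a directed family. It satisfies $(\star)$. Indeed, suppose that $p$ forces $N(v)<1$, and let $l\in\omega$. Replace $p(\tau)$, taken to be trivial if undefined, by a $\PP_\tau$-name for a block given by Lemma \ref{extend}, whenever that lemma applies, with polytope $K_{p(\tau)}\vee\{v\}$ and $m\geq l$. By Claim 2 the result extends $p$. So every problem in our list has a solution.

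Finally, let $T:Y\To\ell_\infty/c_0$ have norm at most $1$, with $\dens Y\leq\kappa<\mu$. Regard $Y$ as a subspace of $\ell_\infty(\kappa)\subset W$. Take $j:E_\kappa\To Y$ with dense range and $(\phi_n)_n$ representing $Tj$, as in Theorem \ref{injective}. This pair occurs at some stage $\tau$, and $j^\tau$ maps $E$ onto $W$. So the solution of the $\tau$-th problem induces an extension of $T$ to $W$ of norm at most $\lambda$. For any $X\supset Y$, the inclusion of $Y$ in $\ell_\infty(\kappa)$ extends to $X$ with norm at most $1$, and we compose. By Theorem \ref{bounds}(2) below, which is proved in ZFC, it follows that $\mathfrak b\geq\mu$. Hence $\mathfrak c=\mu$.$\qed$\\

\begin{cor}
For every $k\geq2$ it is consistent with arbitrarily large continuum that $\ell_\infty/c_0$ is universally $(3-2/k,\mathfrak c)$-injective, but not $(\theta,\aleph_2)$-injective for any $\theta<3-2/k$.
\end{cor}

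Proof: Add $\aleph_1$ Cohen reals before applying Theorem \ref{forcing}. They yield a $k$-gap of $\aleph_1$-generated ideals which survives every forcing with property K$_k$, by Claims 1 and 2 in the proof of \cite[Theorem 24]{AT}. Now use Theorem \ref{bounds}(1).$\qed$\\

The next consequence was obtained in \cite{KR} for copies of $c_0(\kappa)$, from MA$_\kappa(\sigma$-linked$)$.

\begin{cor}
In the model of Theorem \ref{forcing}, every isomorphism between subspaces of $\ell_\infty/c_0$ of density less than $\mathfrak c$ extends to an automorphism.
\end{cor}

Proof: By \cite[Section 2]{ACCGM}, in a universally $\kappa^+$-injective space this holds for subspaces $Y$ of density at most $\kappa$ such that the quotient map by $Y$ is an isomorphism on some copy of $c_0(\kappa)$. Let $\dens Y\leq\kappa<\mathfrak c$, and take a copy of $c_0(\kappa^+)$ in $\ell_\infty/c_0$ spanned by characteristic functions of disjoint clopen sets. All but $\kappa$ of these are at distance at least $1/3$ from $Y$. By Rosenthal's theorem \cite[Theorem 3.4]{Ros}, an operator on $c_0(\Gamma)$ which is bounded below on the unit vectors is an isomorphism on some $c_0(\Gamma')$ with $|\Gamma'|=|\Gamma|$. This gives the required copy.$\qed$\\

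\section{Nested gaps and lower bounds}\label{lower}

The following estimate is Ditor's \cite{Ditor}, which was applied to jigsaws in \cite[Section 8]{AT}. We give a proof that keeps track of the number of generators.

\begin{lem}\label{ditor}
Let $\mathcal T=\bigcup_{j\leq d}(n_1\times\dots\times n_j)$ and $\theta=1+2\sum_{j=1}^d(1-1/n_j)$. Suppose that we have nonempty sets $D_t\subset\Omega^*$ for $t\in\mathcal T$, and ideals $I_t$ on $\Omega$ for $t\neq\emptyset$. Assume that for each $t$ with $|t|<d$ the ideals $I_{t^\frown i}$ are mutually orthogonal, and
$$D_t\subset\overline{D_{t^\frown i}\cap U(I_{t^\frown i})}\quad\text{for all }i\in n_{|t|+1}.$$
\begin{enumerate}
\item If all the $I_t$ are $\kappa$-generated, then $C(\Omega^*)$ is not $(\theta',\kappa^+)$-injective for any $\theta'<\theta$.
\item If $I_t$ is $\kappa$-generated for $0<|t|<d$, then there is $X\supset C(\Omega^*)$ with $\dens(X/C(\Omega^*))\leq\kappa$ such that all projections onto $C(\Omega^*)$ have norm at least $\theta$.
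\end{enumerate}
\end{lem}

Proof: Fix generating sets of least size. Let $\mathcal A_j$ be the algebra of clopen sets generated by the generators of the $I_t$ with $0<|t|\leq j$. For $|t|<d$, partition $\Omega^*$ into sets $P_{t^\frown i}\supset U(I_{t^\frown i})$. Let $Y$ be the closed span of the functions $1_a$, $a\in\mathcal A_d$. Let $X_0\subset\ell_\infty(\Omega^*)$ be the closed span of $Y$ and the functions $1_{a\cap P_t}$, $a\in\mathcal A_{d-1}$. It suffices to show that $\|S\|\geq\theta$ for every $S:X_0\To C(\Omega^*)$ which is the identity on $Y$. For (2), we then take $X=\overline{X_0+C(\Omega^*)}$.

Fix $\varepsilon>0$. Start with $t_0=\emptyset$, $a_0=O_0=\Omega^*$ and $p_0\in D_\emptyset$. Suppose that $p_{j-1}\in D_{t_{j-1}}\cap a_{j-1}\cap O_{j-1}$, with $a_{j-1}\in\mathcal A_{j-1}$ and $O_{j-1}$ open. Since $S1_{a_{j-1}}(p_{j-1})=1$, there is an immediate successor $t_j$ of $t_{j-1}$ such that $b_j=a_{j-1}\cap P_{t_j}$ satisfies $S1_{b_j}(p_{j-1})\leq1/n_j$. The open set
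$$O_j=\{p\in a_{j-1}\cap O_{j-1}:S1_{b_j}(p)<1/n_j+\varepsilon\}$$
contains $p_{j-1}$, and therefore a point $p_j\in D_{t_j}\cap U(I_{t_j})$. Let $a_j=a_{j-1}\cap a^*$, where $a\in p_j$ is a generator of $I_{t_j}$.

We have $a_0\supset b_1\supset a_1\supset\dots\supset b_d\supset a_d\ni p_d$. So $x=1+2\sum_{j=1}^d(1_{a_j}-1_{b_j})$ has norm $1$, while $Sx(p_d)\geq\theta-2d\varepsilon$.$\qed$\\

\begin{thm}\label{bounds}
The following hold in ZFC.
\begin{enumerate}
\item If there is an $n$-gap of $\kappa$-generated ideals, then $\ell_\infty/c_0$ is not $(\theta,\kappa^+)$-injective for any $\theta<3-2/n$. In particular, it is not $(\theta,\aleph_2)$-injective for any $\theta<2$.
\item $\ell_\infty/c_0$ is not $\mathfrak b^+$-injective, and it is uncomplemented in a superspace with quotient of density at most $\mathfrak b$.
\item For every $\theta<4$, it has a superspace with quotient of density at most $\aleph_1$ in which no projection onto it has norm at most $\theta$.
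\end{enumerate}
\end{thm}

Proof: For (1), use Lemma \ref{ditor} with $d=1$, $D_\emptyset=\bigcap_i\overline{U(I_i)}$ and $D_{(i)}=\omega^*$. The last assertion follows from Hausdorff's gap.

For (2), apply Lemma \ref{blemma} with $n=2^d$, and index the dyadic subintervals of $n$ by the binary tree of height $d$. Lemma \ref{ditor} gives $Y_d\subset X_d$ of density at most $\mathfrak b$ and a norm-one operator on $Y_d$ all of whose extensions to $X_d$ have norm at least $1+d$. Taking $\ell_1$-sums over $d$, we obtain an operator with no extension. Its push-out is the required superspace (see \cite[Proposition 2.1]{ACCGM}).

For (3), let $\Omega=n^{<\omega}$, $d=2$, $n_1=2$ and $n_2=n$. Call $A\subset\Omega$ \emph{null} if $|A\cap n^l|/n^l\to0$. Let $D$ be the set of ultrafilters with no null member. Fix a $2$-gap $\{H_0,H_1\}$ of $\aleph_1$-generated ideals on $\omega$. Let $I_{(i)}$ be generated by the sets $\{s:|s|\in a\}$, $a\in H_i$. Let $I_{(i,j)}$ be generated by the sets $\{s:s^\frown j\subset x\}$, $x\in n^\omega$. Put
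$$D_{(i,j)}=\Omega^*,\qquad D_{(i)}=D,\qquad D_\emptyset=\overline{D\cap U(I_{(0)})}\cap\overline{D\cap U(I_{(1)})}.$$
If $A$ is not null, the measures of the sets $\{x\in n^\omega:x|l\in A,\ x(l)=j\}$ do not tend to zero, so some $x$ lies in infinitely many of them. Hence $D\subset\overline{U(I_{(i,j)})}$.

If $D_\emptyset$ were empty, there would be $C\subset\Omega$ such that $a\setminus C$ is null for all $a\in I_{(0)}$ and $a\cap C$ is null for all $a\in I_{(1)}$. Then $\{l:|C\cap n^l|>n^l/2\}$ would separate $H_0$ from $H_1$. So Lemma \ref{ditor}(2) applies, with bound $4-2/n$.$\qed$\\

Part (1) with $n=3$ gives $5\Rightarrow2$ in Theorem \ref{main}, whose proof is now complete. Since $\mathfrak b=\aleph_1<\mathfrak c$ is consistent, part (2) and Corollary \ref{projection} show that the question of \cite[Section 8]{AT} is independent of ZFC $+\ \neg$CH.

\end{document}
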